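\documentclass{ws-procs9x6}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{THE HARD WALL AS AN EXTREMAL GLUEBALL HOLOGRAM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a sharp upper bound on the decay constants of glueballs dual to a massless bulk scalar or to the graviton. It holds in asymptotically AdS$_5$ vacua of any bulk dimension which obey the null energy condition and are swept out by light rays from the boundary. It limits the combined strength of all states below any given mass, and in five dimensions only the Neumann hard wall saturates it. We also show that none of these backgrounds can produce a tachyonic gluon mass, or reconcile the leading-order operator product expansion of QCD with the low-energy theorem. A weaker bound on the decay constants is obtained for scalar glueballs which mix with the metric.
\end{abstract}

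\bodymatter

\section{Introduction}

Gauge/string duality \cite{aha00} turns the calculation of hadron correlators into a wave problem on a curved background. Since the background dual to QCD is unknown, one works with trial geometries. When such a model disagrees with QCD, it is important to know whether a different geometry could do better.

In the scalar glueball channel this question was raised by Forkel \cite{for08}, who calculated the correlators of the hard-wall \cite{pol02} and soft-wall \cite{kar06} models. The ground-state decay constant came out as $0.8$--$0.9$ GeV in the former and about $0.3$ GeV in the latter. Only the soft wall produced power corrections, but the two leading ones had the wrong sign and the low-energy theorem \cite{let} failed. Related work has examined other boundary conditions and subtractions \cite{col07}, backgrounds with condensates \cite{erd11}, and dynamical dilatons \cite{gkn,mam26}. These calculations proceed one model at a time.

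Model-independent information comes from energy conditions. They imply the holographic $c$-theorem \cite{fgpw} and constrain soft-wall wave functions \cite{fit13} and spin-two masses \cite{del21,del22}. Scalar masses have recently been bounded in terms of spin-two masses as well \cite{rec26}. To our knowledge, however, no background-independent bound on the pole residues of the boundary correlator has been given.

In the following we show that the glueball masses $m_n$ and decay constants $f_n$ satisfy, for every $M>0$,
\begin{equation}
\sum_{m_n\leq M}f_n^2m_n^2\leq C\,\mathcal{N}M^4,\qquad
C=\frac{1}{2j^2J_0^2(j)}\simeq 0.2099 .  \label{main}
\end{equation}
Here $j\simeq 3.8317$ is the first positive zero of the Bessel function $J_1$, and $\mathcal{N}$ is the ultraviolet (UV) normalization of the correlator. The constant $C$ is optimal. The derivation needs no symmetry of the extra dimensions and thus applies to ten- and eleven-dimensional vacua, too. We then prove an inequality for the full correlator, which shows that the sign problems found in Ref.~[2] cannot be cured within this class of backgrounds.

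Both results have precedents in spectral geometry. For a single state in five dimensions, Eq.~(\ref{main}) is the counterpart of Chiti's bound \cite{chi82} on the maximum of a Dirichlet eigenfunction. Our correlator inequality is of the heat kernel comparison type \cite{heat}. The main new step is an iteration which controls all states below $M$ at once, without separation of variables.

\section{Glueball spectra and decay constants}

We consider Poincar\'e invariant vacua in $D\geq 5$ dimensions,
\begin{equation}
ds^2=a^2(y)\left(\eta_{\mu\nu}dx^\mu dx^\nu-\bar g_{ik}(y)dy^idy^k\right),
\end{equation}
where $y$ ranges over a connected manifold $Y$ from which any singular points are removed. As in Ref.~[2], the interpolator $\mathcal{O}_S=G^a_{\mu\nu}G^{a,\mu\nu}$ is represented by a massless field with action
\begin{equation}
S=\frac{1}{2\kappa^2}\int d^Dx\sqrt{|g|}\,g^{MN}\partial_M\varphi\,\partial_N\varphi .  \label{act}
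\end{equation}
A background factor $e^{-\Phi}$ in the integrand is absorbed by $a\to ae^{-\Phi/(D-2)}$, and all conditions below refer to the rescaled metric. Transverse traceless gravitons obey the same wave equation, whatever the matter content \cite{spin2}. Hence our results cover tensor glueballs as well.

The action defines a measure and an energy on $Y$,
\begin{equation}
d\mu=\kappa^{-2}a^{D-2}\sqrt{\bar g}\,d^{D-4}y,\qquad E[\psi]=\int d\mu\,|\nabla\psi|^2 .
\end{equation}
The squared-mass operator $H$ is the self-adjoint operator in $L^2(\mu)$ with quadratic form $E$. The admissible functions are either all those of finite norm and energy (Neumann condition in the infrared, IR) or the limits of compactly supported ones (Dirichlet condition). We take the spectrum to be discrete, with real orthonormal modes $H\psi_n=m_n^2\psi_n$, $n=1,2,\ldots$

Let $z(y)$ be the $\bar g$-distance from the UV boundary, i.e. the time light needs to reach $y$. We make three assumptions.
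\begin{enumerate}
\item[(i)] For small $z$, $Y$ is an interval times a compact manifold $\Sigma$ with coordinates $\theta$, and $\bar g$ is $dz^2$ plus a $z$-dependent metric on $\Sigma$. Writing
\begin{equation}
d\mu=w(z,\theta)\,dz\,d\theta,\qquad \omega=z^3w,
\end{equation}
$\omega$ has a positive limit $\omega_0(\theta)$ as $z\to0$, and $\mathcal{N}=\int d\theta\,\omega_0$ is finite.
\item[(ii)] The geodesic rays of constant $\theta$ cover $Y$ up to a set of measure zero. Each ray is followed for $0<z<\ell(\theta)\leq\infty$, as long as it stays in the smooth interior and minimizes the distance. We set $w=0$ for $z\geq\ell(\theta)$.
\item[(iii)] The null energy condition holds, in the form $R_{MN}k^Mk^N\geq0$ for null $k^M$.
\end{enumerate}
Assumption (i) holds for AdS$_5\times\Sigma$ asymptotics. For $D=5$, $\Sigma$ is a point, $a\to R/z$ and $\mathcal{N}=R^3/\kappa^2$. Assumption (ii) is automatic for $D=5$. It is also automatic whenever $Y$ is smooth and complete away from the UV end, since the cut locus has measure zero. In singular geometries with $D>5$ it has to be checked.

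Constants are not normalizable, so all $m_n>0$. The decay constants are given by the flux of the modes through the UV boundary \cite{for08},
\begin{equation}
f_n=\frac{\langle0|\mathcal{O}_S|n\rangle}{m_n^2}=\frac{F[\psi_n]}{m_n^2},\qquad
F[\psi]=\lim_{z\to0}\int d\theta\,w\,\partial_z\psi .  \label{dc}
\end{equation}

\subsection{Focusing of light rays}

The energy condition enters only through a Raychaudhuri argument, of the kind used for covariant $c$-functions \cite{sah00} and for curvature bounds with negative effective dimension \cite{del22}. Let $A=\ln a$ and $\Theta=\partial_z\ln\sqrt{\bar g}$, and let primes denote $\partial_z$. Condition (iii) for $k=\partial_t+\partial_z$ and the Riccati equation for the surfaces of constant $z$ give
\begin{equation}
\bar R_{zz}\geq(D-2)\left(A''-A'^2\right),\qquad
\Theta'\leq-\frac{\Theta^2}{D-5}-\bar R_{zz},
\end{equation}
where the $\Theta$ terms are absent for $D=5$. Hence $L=w'/w=\Theta+(D-2)A'$ obeys
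\begin{equation}
L'\leq\frac{(L-\Theta)^2}{D-2}-\frac{\Theta^2}{D-5}\leq\frac{L^2}{3}.
\end{equation}
The last step is the Cauchy--Schwarz inequality with $D-2=3+(D-5)$. Thus $w^{-1/3}$ is convex along each ray. Since it vanishes at $z=0$, the ratio $w^{-1/3}/z$ cannot decrease, and
\begin{equation}
\partial_z\omega\leq0,\qquad \mathcal{N}(z):=\int d\theta\,\omega(z,\theta)\leq\mathcal{N}.  \label{foc}
\end{equation}
From here on we use only Eq.~(\ref{foc}), which is weaker than (iii). The hard wall has $\omega=\mathcal{N}$ up to $\ell=z_m$, and the soft wall has $\omega=\mathcal{N}e^{-\lambda^2z^2}$. Both satisfy (i)--(iii).

\subsection{Radial inequalities}

For $D>5$ the mode equation does not separate in general. We therefore work with the slice integrals
\begin{equation}
P[\phi](z)=\int d\theta\,w\,\phi,\qquad U[\phi](z)=\int d\theta\,w\,\partial_z\phi
\end{equation}
of admissible functions $\phi$. By the Cauchy--Schwarz inequality,
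\begin{equation}
\int dz\,\frac{z^3U[\phi]^2}{\mathcal{N}(z)}\leq E[\phi],  \label{cs}
\end{equation}
where the integral extends over the range in which $\mathcal{N}(z)>0$.

On almost every ray $\phi$ is absolutely continuous and vanishes at $z=0$, because its norm and energy are finite. If $\phi\geq0$, Eq.~(\ref{foc}) gives $d(\omega\phi)\leq\omega\,\partial_z\phi\,dz$, which includes the drop to zero at the end of the ray. Integration over $\theta$ yields
\begin{equation}
\left(z^3P[\phi]\right)'\leq z^3U[\phi],\qquad
0\leq z^3P[\phi]\leq\int_0^zdt\,t^3U[\phi]\qquad(\phi\geq0).  \label{ineq1}
\end{equation}
Derivatives of slice integrals are understood as distributions.

A second relation follows by Kato's argument \cite{kat72}. Let $\psi$ be in the domain of $H$, and let $\eta(z)\geq0$ be bounded and Lipschitz with $\eta,\eta'\in L^2(\mu)$. With $s_\delta(t)=t/\sqrt{t^2+\delta^2}$ the function $\eta\,s_\delta(\psi)$ is admissible for either IR condition, so that
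\begin{equation}
\int d\mu\,\eta\,s_\delta(\psi)H\psi=\int d\mu\left[\eta'\,s_\delta(\psi)\,\partial_z\psi
+\eta\,\frac{ds_\delta}{d\psi}\,|\nabla\psi|^2\right].
\end{equation}
The last term is non-negative. Dropping it and letting $\delta\to0$ gives
\begin{equation}
\int dz\,\eta'\,U[|\psi|]\leq\int d\mu\,\eta\,\mathrm{sgn}(\psi)H\psi .  \label{kato}
\end{equation}

Now suppose that $\psi$ lies in the domain of every power of $H$, and set
\begin{equation}
P_k=P[\,|H^k\psi|\,],\qquad U_k=U[\,|H^k\psi|\,],\qquad k=0,1,2,\ldots
\end{equation}
Taking the absolute value does not change $E$. Eqs.~(\ref{ineq1}) and (\ref{kato}) then produce the chain
\begin{equation}
U_k'\geq-P_{k+1},\qquad (z^3P_k)'\leq z^3U_k .  \label{chain}
\end{equation}
In particular $U_k$ and $P_k$ have locally bounded variation, which justifies the integrations by parts below.

The chain also determines the behavior as $z\to0$. Eqs.~(\ref{cs}) and (\ref{ineq1}) give $P_k=O(1/z)$ for all $k$. Integrating the first inequality in (\ref{chain}) from $z$ to $z'$ and averaging $z'$ over a fixed interval shows that $U_k\leq O(|\ln z|)$. Then Eq.~(\ref{ineq1}) improves the first estimate to $P_k=O(z|\ln z|)$, which is integrable. Since $U_k+\int_0^zP_{k+1}$ is non-decreasing, $U_k$ has a limit $U_k(0)<\infty$. By Eq.~(\ref{ineq1}) this limit is non-negative, and
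\begin{equation}
U_k=O(1),\qquad P_k=O(z).  \label{uv}
\end{equation}

Near the boundary one has exactly $U[\psi]'=-P[H\psi]$, so the limit $F[\psi]$ exists. Applying Eq.~(\ref{ineq1}) to $\phi=|\psi|\pm\psi$ gives $U_0(0)\pm F[\psi]\geq0$. Moreover, Eq.~(\ref{cs}) forces $U_0\to0$ along a sequence $z\to\infty$. Altogether,
\begin{equation}
|F[\psi]|\leq U_0(0)\leq\int d\mu\,|H\psi| .  \label{flux}
\end{equation}
The preceding estimates also bound $U_0(0)$ by a constant times $\sum_{k\leq2}E[H^k\psi]^{1/2}$. Hence $F$ may be applied term by term to the mode expansion of $\psi$.

\subsection{Upper bound}

We choose units with $M=1$. The plan is to express the flux through the $U_k$ with non-negative weights, chosen such that nothing is lost for the hard-wall ground state. On $0<z<j$ define
\begin{equation}
\langle g,h\rangle=\int_0^jdz\,z^3gh,\qquad
\mathcal{L}g=-z^{-3}(z^3g')',\qquad v=\frac{2J_1(z)}{z}.
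\end{equation}
Then $v>0$, $\mathcal{L}v=v$, $v(0)=1$, $v(j)=0$ and $\langle v,v\rangle=1/C$. We further introduce $\gamma_0=0$ and the iterated Green functions
\begin{equation}
\gamma_1=\frac{1}{2z^2}-\frac{1}{2j^2},\qquad
\gamma_{k+1}(z)=\int_z^j\frac{dt}{t^3}\int_0^tds\,s^3\gamma_k(s)\quad(k\geq1),  \label{gam}
\end{equation}
which obey $\mathcal{L}\gamma_{k+1}=\gamma_k$ for all $k\geq0$.

We first show that every ratio $r_k=\gamma_k/v$ is non-increasing. The Wronskians $W_k=z^3(\gamma_kv'-\gamma_k'v)=-z^3v^2r_k'$ satisfy
\begin{equation}
W_{k+1}'=z^3v^2(r_k-r_{k+1}),\qquad W_k(0)=\delta_{k1},\qquad W_k(j)=0 .  \label{wr}
\end{equation}
Thus $W_1$ decreases from 1 to 0, which settles $k=1$. Let $r_k$ be non-increasing for some $k\geq1$, and suppose that $W_{k+1}<0$ on a maximal open interval. On that interval $r_{k+1}$ increases, so $r_k-r_{k+1}$ decreases. But $W_{k+1}$ vanishes at both ends, so its derivative must be negative at one point and positive at a later one. This contradicts Eq.~(\ref{wr}) and completes the induction.

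Let $\sigma_k=\lim_{z\to j}r_k$ be the minimum of $r_k$, with $\sigma_0=0$, and put
\begin{equation}
g_k=\gamma_k-\sigma_kv\geq0,\qquad K_k=-z^3g_k' .
\end{equation}
By construction $g_k(j)=K_k(j)=0$ and $K_k(0)=\delta_{k1}$, while
\begin{equation}
K_{k+1}'=z^3v\,(r_k-\sigma_{k+1})=z^3\left[g_k-(\sigma_{k+1}-\sigma_k)v\right].  \label{kp}
\end{equation}
This derivative can change sign only from positive to negative. Together with the end values, this gives $K_k\geq0$. Integrating Eq.~(\ref{kp}) one finds
\begin{equation}
\sigma_1\langle1,v\rangle=1,\qquad
(\sigma_{k+1}-\sigma_k)\langle1,v\rangle=\langle1,g_k\rangle\quad(k\geq1),  \label{sig}
\end{equation}
so that $0<\sigma_1<\sigma_2\leq\sigma_3\leq\ldots$

The limit $k\to\infty$ follows from the Fourier--Bessel expansion. The recursion (\ref{gam}) is the inverse of $\mathcal{L}$ with a Dirichlet condition at $z=j$. It has the eigenvalue 1 on $v$, and its other eigenvalues are $(j/j_{1,n})^2<1$, $n\geq2$, where $j_{1,n}$ are the zeros of $J_1$. The function $\gamma_2=O(|\ln z|)$ has finite norm, and integration of Eq.~(\ref{wr}) gives $\langle v,\gamma_k\rangle=1$ for all $k\geq1$. Hence $\gamma_k\to Cv$ in norm. Since Eq.~(\ref{sig}) says that $\sigma_{k+1}=\langle1,\gamma_k\rangle/\langle1,v\rangle$, we obtain
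\begin{equation}
\sigma_k\to C,\qquad\langle g_k,g_k\rangle\to0 .  \label{lim}
\end{equation}

We now multiply the first inequality in (\ref{chain}) by $K_{k+1}\geq0$ and the second, at level $k+1$, by $g_{k+1}\geq0$. Integration by parts yields
\begin{equation}
\delta_{k0}\,U_0(0)+\int_0^jdz\,K_{k+1}'U_k\leq\int_0^jdz\,K_{k+1}P_{k+1}\leq\langle g_{k+1},U_{k+1}\rangle .
\end{equation}
The boundary term $g_{k+1}z^3P_{k+1}$ is $O(z^2)$ by Eq.~(\ref{uv}) and has dropped out. After inserting Eq.~(\ref{kp}), the sum over $k<N$ telescopes, and Eq.~(\ref{flux}) gives
\begin{equation}
|F[\psi]|\leq\sum_{k=0}^{N-1}(\sigma_{k+1}-\sigma_k)\langle v,U_k\rangle+\langle g_N,U_N\rangle .  \label{tel}
\end{equation}

If $\psi$ contains only modes with $m_n\leq1$, then $E[H^k\psi]\leq E[\psi]$ for all $k$. Eq.~(\ref{cs}) therefore implies
\begin{equation}
\langle v,U_k\rangle^2\leq\langle v^2,\mathcal{N}(z)\rangle\,E[\psi],\qquad
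\langle U_N,U_N\rangle\leq\mathcal{N}E[\psi].  \label{last}
\end{equation}
By Eq.~(\ref{lim}) the remainder in Eq.~(\ref{tel}) vanishes as $N\to\infty$, and the weights sum to $C$. Thus
\begin{equation}
F[\psi]^2\leq C^2\langle v^2,\mathcal{N}(z)\rangle\,E[\psi].
\end{equation}
Finally we take $\psi=\sum_{m_n\leq1}f_n\psi_n$, for which $F[\psi]=E[\psi]=\sum_{m_n\leq1}f_n^2m_n^2$. With $M$ restored, the result is
\begin{equation}
\sum_{m_n\leq M}f_n^2m_n^2\leq C\,\overline{\mathcal{N}}(M)\,M^4,\quad
\overline{\mathcal{N}}(M)=4C\int_0^jdx\,xJ_1^2(x)\,\mathcal{N}(x/M).  \label{ref}
\end{equation}
The weight $4CxJ_1^2(x)$ integrates to one, so $\overline{\mathcal{N}}\leq\mathcal{N}$, and Eq.~(\ref{main}) is proven. The refined form (\ref{ref}) shows in addition that any loss of $\mathcal{N}(z)$ at $z<j/M$ lowers the allowed strength.

\subsection{Hard wall}

The Neumann hard wall has $m_1=j/z_m$ and $f_1^2=\mathcal{N}/(2z_m^2J_0^2(j))$ \cite{for08}. It saturates Eq.~(\ref{main}) at $M=m_1$, so $C$ cannot be lowered.

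Conversely, suppose that Eq.~(\ref{main}) is an equality, again with $M=1$. The $k=0$ and $k=1$ weights in Eq.~(\ref{tel}) are positive, so the corresponding estimates (\ref{last}) must be saturated. For $k=1$ this requires $E[H\psi]=E[\psi]$, i.e. $H\psi=\psi$. For $k=0$, equality in the Cauchy--Schwarz steps requires $\nabla|\psi|$ to be a constant multiple of $z^3v\,\nabla z$ for $z<j$ and to vanish for $z>j$. The equation $H\psi=\psi$ then gives $\psi=0$ for $z>j$, whereas $|\psi|\propto z^2J_2(z)$ has a nonzero limit at $z=j$. By continuity the rays cannot extend past $j$. Since also $\overline{\mathcal{N}}=\mathcal{N}$, almost every ray has
\begin{equation}
\ell(\theta)=j/M,\qquad w=\omega_0(\theta)/z^3 .
\end{equation}
For $D=5$ this is the AdS$_5$ slice, and $\psi(j)\neq0$ selects the Neumann condition.

In the scalar channel, matching to the free gluon loop gives $\mathcal{N}=2(N_c^2-1)/\pi^2$ \cite{for08}. For $N_c=3$, every state in every background of our class thus obeys
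\begin{equation}
|f_n|\leq\frac{4\sqrt{C}}{\pi}\,m_n\simeq0.583\,m_n .  \label{fs}
\end{equation}
At $m_S=1.5$ GeV the limit is $0.88$ GeV. The hard-wall estimate of Ref.~[2] is therefore the largest one available at that mass.

In the tensor channel the normalization is fixed by the stress tensor. Here $\varphi=h_{12}$ and $\kappa^2=16\pi G_D$, so that $\mathcal{N}=c/(2\pi^2)$, where $c=\pi R^3/(8G_5)$ is the UV central charge \cite{hen98}. The matrix elements $t_n=\langle0|T_{12}|2_n^{++}\rangle$ then satisfy
\begin{equation}
\sum_{m_n\leq M}\frac{t_n^2}{m_n^2}\leq\frac{Cc}{2\pi^2}M^4,\qquad
\frac{|t_n|}{m_n^3}\leq\sqrt{\frac{Cc}{2\pi^2}}\simeq0.103\sqrt{c}.
\end{equation}
Eight free gluons have $c=4/5$, which gives $|t_n|/m_n^3\lesssim0.092$. The lattice values $t\,r_0^3=7.1(1.4)$ and $m_Tr_0=5.878(77)$ \cite{mey08} correspond to $0.035(7)$ and respect this limit.

\subsection{Soft walls}

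The soft-wall ground state has $f_1^2/(\mathcal{N}m_1^2)=1/32$ \cite{for08}, only 15\% of the maximum. This suppression is not a necessary consequence of linear mass trajectories. To see this, take AdS$_5$ with $\Phi=0$ for $z<z_m$ and
\begin{equation}
\Phi=\Lambda(z-z_m)+\lambda^2(z-z_m)^2\qquad(z>z_m),
\end{equation}
where $\Lambda,\lambda>0$. Then $w^{-1/3}\propto ze^{\Phi/3}$ is convex, so the energy condition holds. The quadratic growth of $\Phi$ gives $m_n^2\sim4\lambda^2n$ at large $n$ \cite{kar06}.

The hard-wall ground state, continued as a constant, is a trial function which shows that $m_1\leq j/z_m$. We split $m_1^2=E[\psi_1]=E_<+E_>$ at $z_m$. For $z<z_m$ the mode equation gives $w\psi_1'=f_1m_1^2\,v(m_1z)$, and hence $E_<\leq f_1^2/(C\mathcal{N})$.

For $z>z_m$ put $\xi=\psi_1-\psi_1(z_m)$. There $-w'\geq\Lambda w$, so integration by parts gives $\Lambda\int w\xi^2\leq2\int w\xi\xi'$ and thus $\int w\xi^2\leq4E_>/\Lambda^2$. Testing the mode equation with $\xi$ yields $E_>=m_1^2\int w\psi_1\xi\leq2m_1^2E_>^{1/2}/\Lambda$. Combining both regions,
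\begin{equation}
1-\frac{4j^2}{(\Lambda z_m)^2}\leq\frac{f_1^2}{C\mathcal{N}m_1^2}\leq1 .
\end{equation}
Rounding off the kink of $\Phi$ multiplies $w$ by a factor uniformly close to one and changes $m_1$ and $f_1$ arbitrarily little. Letting $\Lambda\to\infty$, we conclude that $C$ remains optimal among smooth backgrounds with any prescribed asymptotic trajectory slope.

\section{Holographic glueball correlators}

The correlator has the spectral representation
\begin{equation}
\hat\Pi(Q^2)=\sum_n\frac{f_n^2m_n^4}{m_n^2+Q^2}
\end{equation}
with three subtractions, i.e. up to contact terms proportional to $1$, $Q^2$ and $Q^4$. None of them affects the Borel transform of $[\hat\Pi(0)-\hat\Pi(Q^2)]/Q^2$,
\begin{equation}
B(\tau)=\sum_nf_n^2m_n^2\,e^{-m_n^2\tau},
\end{equation}
which converges for $\tau>0$ by Eq.~(\ref{main}). For the same reason the function $\chi=\sum_nf_ne^{-m_n^2\tau}\psi_n$ lies in the domain of every power of $H$, and $B(\tau)=F[\chi]$.

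We compare $\chi$ with its counterpart in pure AdS$_5$,
\begin{equation}
h_\tau(z)=\int_0^zdt\,t^3G_\tau(t)=1-\left(1+\frac{z^2}{4\tau}\right)e^{-z^2/4\tau},\qquad
G_\tau=\frac{e^{-z^2/4\tau}}{8\tau^2},
\end{equation}
which obeys $\partial_\tau h_\tau=z^3G_\tau'$. Let $\phi$ be a finite sum of modes and $\phi_t=e^{-tH}\phi$. For $t<\tau'$, Eq.~(\ref{kato}) with $\eta=h_{\tau'-t}$ and then Eq.~(\ref{ineq1}) give
\begin{equation}
\frac{d}{dt}\int d\mu\,h_{\tau'-t}|\phi_t|\leq
-\int dz\,z^3\left(G'_{\tau'-t}\,P[|\phi_t|]+G_{\tau'-t}\,U[|\phi_t|]\right)\leq0 .
\end{equation}
We integrate over $0<t<\tau$ and let $\tau'\downarrow\tau$, so that $h_{\tau'-\tau}\uparrow1$. Together with Eq.~(\ref{flux}) this shows that
\begin{equation}
\left|\int d\mu\,\chi\phi\right|=\left|F[H^{-1}\phi_\tau]\right|\leq\int d\mu\,|\phi_\tau|\leq\int d\mu\,h_\tau|\phi| .
\end{equation}
Finite sums of modes are dense and $h_\tau\in L^2(\mu)$, so $|\chi|\leq h_\tau(z)$.

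Along each ray $h_\tau$ increases while $\omega$ does not. Integration by parts therefore gives $\int_0^\varepsilon dz\,\omega\,\partial_z\chi\leq\omega_0\,h_\tau(\varepsilon)$, and after integration over $\theta$,
\begin{equation}
\int_0^\varepsilon dz\,z^3U[\chi]\leq\mathcal{N}h_\tau(\varepsilon)\leq\frac{\mathcal{N}\varepsilon^4}{32\tau^2}.
\end{equation}
Dividing by $\varepsilon^4/4$ and letting $\varepsilon\to0$, we arrive at
\begin{equation}
B(\tau)\leq\frac{\mathcal{N}}{8\tau^2}\qquad\text{for all }\tau>0 .  \label{borel}
\end{equation}
The right-hand side is the conformal value. As a check, the soft-wall masses and decay constants of Ref.~[2] can be summed to
\begin{equation}
B^{(\text{sw})}(\tau)=\frac{\mathcal{N}}{8\tau^2}\left(\frac{4\lambda^2\tau}{e^{4\lambda^2\tau}-1}\right)^2 ,
\end{equation}
in agreement with Eq.~(\ref{borel}).

\subsection{Power corrections and the low-energy theorem}

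Suppose that at large $Q^2$ the correlator has the form encountered in Ref.~[2],
\begin{equation}
\hat\Pi(Q^2)\sim-\frac{\mathcal{N}}{8}Q^4\ln Q^2-c_2\,Q^2\ln Q^2+c_4+\frac{c_6}{Q^2}+\frac{c_8}{Q^4}+\ldots,
\end{equation}
up to contact terms proportional to $Q^2$ and $Q^4$, which also absorb the scale of the logarithms. Consider the non-conformal part
\begin{equation}
\Delta(Q^2)=\frac{\hat\Pi(Q^2)-\hat\Pi(0)}{Q^2}+\frac{\mathcal{N}}{8}Q^2\ln Q^2 .
\end{equation}
By Eq.~(\ref{borel}) it is convex, since
\begin{equation}
\frac{d^2\Delta}{d(Q^2)^2}=\int_0^\infty d\tau\,e^{-Q^2\tau}\left[\frac{\mathcal{N}}{8}-\tau^2B(\tau)\right]\geq0 .
\end{equation}
Hence $\Delta(Q^2)-2\Delta(2Q^2)+\Delta(3Q^2)\geq0$. The contact terms cancel in this combination, while $-\ln Q^2$ and all inverse powers of $Q^2$ contribute positively. Letting $Q^2\to\infty$, we find that the first nonzero member of the sequence
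\begin{equation}
c_2,\qquad c_4-\hat\Pi(0),\qquad c_6,\qquad c_8,\ \ldots  \label{sign}
\end{equation}
must be positive. In the hard wall all of them vanish, and in the soft wall $c_2=\mathcal{N}\lambda^2/2$.

As in Ref.~[2], we compare with QCD at fixed coupling and with leading-order Wilson coefficients. An effective gluon mass $\bar\lambda$ generates $c_2=12\bar\lambda^2/\pi^2$, and the proposed value is tachyonic, $\bar\lambda^2<0$ \cite{che99}. According to (\ref{sign}), no background of our class can produce this sign.

The standard operator product expansion (OPE) has $c_2=0$ and $c_4=4\langle G^2\rangle$. The low-energy theorem \cite{let} reads $\hat\Pi(0)=32\pi\langle G^2\rangle/(\alpha_sb_0)$, with $b_0=11N_c/3-2N_f/3$. Together they require
\begin{equation}
c_4-\hat\Pi(0)=4\left(1-\frac{8\pi}{\alpha_sb_0}\right)\langle G^2\rangle .
\end{equation}
For a positive gluon condensate this is negative whenever $\alpha_s<8\pi/b_0$, which is about $2.3$ in the SU(3) gauge theory. Hence (\ref{sign}) is violated again. A constant contact term shifts $c_4$ and $\hat\Pi(0)$ equally and cannot remove the conflict.

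\subsection{A way out through mixing with the metric?}

In five-dimensional Einstein--dilaton models the scalar glueball is a mixture of dilaton and metric fluctuations. The gauge-invariant mode couples to $T^\mu_\mu$ and has an action of the same form as before, but with the weight \cite{gkn,kir06}
\begin{equation}
w=\frac{24X^2a^3}{16\pi G_5},\qquad X=\frac{1}{3}\frac{d\ln\alpha_s}{d\ln a}.
\end{equation}
Here $a$ is the Einstein-frame warp factor, and the dilaton $\ln\alpha_s$ has the kinetic coefficient $4/3$ relative to the Ricci scalar. The energy condition still makes $za\leq R$ non-increasing. However, $|X|$ may grow toward the IR, so Eq.~(\ref{foc}) can fail and the sign rule (\ref{sign}) need not hold.

A bound on the residues survives if this growth is limited. Assume that $|X|\leq X_{\max}$ and that $|X|a^\gamma$ does not increase with $z$, for some $0\leq\gamma<1$. Then $z^pw$ is non-increasing for $p=3-2\gamma$. Since the problem is one-dimensional, we can combine Sturm comparison with Bessel's inequality, as is familiar from the spectral theory of strings \cite{kac74}.

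The normalizable modes have $\psi_n(0)=0$. The functions $u_n=w\psi_n'/m_n$ are orthonormal with weight $1/w$, and we choose signs such that $u_n(0)=f_nm_n>0$. Let $m_n\leq M=1$. As long as $u_n>0$, the mode $\psi_n$ increases and $u_n'=-m_nw\psi_n<0$, so that
\begin{equation}
u_n''+\frac{p}{z}u_n'+u_n=\left(\frac{w'}{w}+\frac{p}{z}\right)u_n'+(1-m_n^2)u_n\geq0 .
\end{equation}
The left-hand operator annihilates $v_p\propto z^{(1-p)/2}J_{(p-1)/2}(z)$. We normalize $v_p(0)=1$ and call its first zero $z_p$.

The Wronskian $z^p(u_n'v_p-u_nv_p')$ is thus non-decreasing while $u_n$ and $v_p$ are positive. It starts from zero, because $w\psi_n=m_nw\int_0^zu_n/w=O(z)$. It follows that $u_n\geq u_n(0)v_p$ up to $z_p$ or the IR end. The IR end cannot come first: otherwise $u_n\psi_n$ would stay bounded away from zero there, contrary to $E[\psi_n]=m_n^2$.

The scalar product of $u_n$ with the function $z^pwv_p$, cut off at $z_p$, is therefore at least $f_nm_n\int_0^{z_p}z^pv_p^2$. Bessel's inequality and $w\leq12cX_{\max}^2/(\pi^2z^3)$ now give, for $s_n=\langle0|T^\mu_\mu|0^{++}_n\rangle=f_nm_n^2$,
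\begin{equation}
\sum_{m_n\leq M}\frac{s_n^2}{m_n^2}\leq\frac{12c}{\pi^2}\,C_\gamma X_{\max}^2M^4,\qquad
C_\gamma=\frac{\int_0^{z_p}dz\,z^{2p-3}v_p^2}{\left(\int_0^{z_p}dz\,z^pv_p^2\right)^2}.  \label{mix}
\end{equation}
For $\gamma=0$ one recovers $C_0=C$, so this argument also provides an independent proof of Eq.~(\ref{main}) in five dimensions.

For $\gamma=1/2$ one has $v_p=\sin z/z$ and $C_{1/2}=(4/\pi^2)\int_0^\pi dz\,z^{-1}\sin^2z\simeq0.494$. With $c=4/5$ this implies $|s_n|/m_n^3\lesssim0.69\,X_{\max}$. The lattice values $s\,r_0^3=11.6(1.1)$ and $m_Sr_0=3.958(47)$ \cite{mey08} give $0.19(2)$ for this ratio. Such models therefore need $X_{\max}\geq0.27(3)$. Unlike Eq.~(\ref{main}), the bound (\ref{mix}) rests on an extra assumption about the beta function, and we do not claim that it is sharp.

\section{Summary and conclusions}

We have extended the comparison of the hard- and soft-wall glueball correlators to all backgrounds, of any bulk dimension, which satisfy conditions (i)--(iii). The combined strength of the glueballs below any mass is bounded by the UV normalization alone. The optimal constant is that of the Neumann hard wall, which is the only maximizer in five dimensions. Smooth backgrounds with asymptotically linear trajectories come arbitrarily close to it. For single states the limits are $|f_n|\lesssim0.583\,m_n$ in the scalar channel and $|t_n|\lesssim0.103\sqrt{c}\,m_n^3$ in the tensor channel.

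The same focusing of light rays keeps the Borel-transformed correlator at or below its conformal value. This excludes a tachyonic gluon mass. It also prevents the leading-order OPE and the low-energy theorem from holding together with a positive gluon condensate at moderate coupling.

Within the two-derivative action (\ref{act}) and conditions (i)--(iii), no change of the warp factor, the dilaton profile or the internal geometry can therefore remove these discrepancies or raise the decay constants above the hard-wall limit. A dual which achieves either has to contain a further ingredient, such as mixing with the metric, higher-derivative terms, or a violation of the focusing property (\ref{foc}).

\end{document}
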